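\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\fm}{\mathtt{v}}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Int}{\mathrm{Int}}
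\newcommand{\res}{\mathbin{\llcorner}}

\title[A short existence proof for the SDRI model in 2d]{Existence of minimizers for the SDRI model in 2d: a short proof and two corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 35R35, 74G65}
\keywords{Minimal configurations, SDRI, Korn inequality, wetting layer, volume penalization}

\begin{document}

\begin{abstract}
The planar model of Kholmatov and Piovano for stress-driven rearrangement instabilities (SDRI) is studied, with mismatch strain and no restriction on the topology of the crystal. A short proof of their existence theorem is given, in a corrected form. Lower semicontinuity is reduced to that of the total variation, and closedness of the cracks follows from one comparison in a disc. Two examples show that the original statement is false: the energy that charges wetting layers may have no minimizer, and the linear volume penalization may fail for a merely continuous surface tension. Each of these assertions is proved under one additional hypothesis, and the rest under the original ones.
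\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence theorem of Kholmatov and Piovano \cite[Theorem 2.6]{KP2} for the SDRI model introduced in \cite{KP1}. A configuration is a pair $(A,u)$, where $A$ is the region that a crystal occupies in a container $\Omega\subset\R^2$, and $u$ is the displacement of the crystal and of an adjacent substrate $S$. The energy $\cF$ is the sum of an elastic term, driven by a mismatch strain, and a surface term. The latter charges the free boundary once and the cracks and filaments twice, and it accounts for adhesion, delamination and wetting layers on the substrate. An auxiliary energy $\tF$ ignores filaments, wetting layers, and cracks across which $u$ does not jump. The theorem makes three assertions:
\begin{itemize}
\item[(a)] $\tF$ has a minimizer under the constraint $|A|=\fm$;
\item[(b)] so does $\cF$;
\item[(c)] for large $\lambda$, the constraint is equivalent to the penalization $\lambda\big||A|-\fm\big|$.
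\end{itemize}

\emph{The theorem cannot be proved as stated, because} (b) \emph{and} (c) \emph{are false under the hypotheses of} \cite{KP2}. In Example \ref{ex:wet}, droplets fill infinitely many grooves of the substrate and accumulate on a set of positive length. The energy $\cF$ charges this set as a wetting layer, a term that is overlooked in the proof of \cite[Proposition 5.4]{KP2}. In Example \ref{ex:pen}, the surface tension is continuous but not Lipschitz, and the least energy has infinite slope as a function of the area.

Under the original hypotheses we prove (a), the identity $\inf\cF=\min\tF$, and (c) with the penalization $\lambda\big||A|-\fm\big|^{1/2}$. We prove (b) under a local coercivity condition on the substrate, which holds for instance if the contact surface is piecewise $C^1$ and the adhesion coefficient is piecewise continuous. We prove (c) itself for coefficients that are locally Lipschitz in $x$. See Theorem \ref{thm:main}.

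The proof in \cite{KP2} starts from the minimizers with at most $m$ boundary components found in \cite{KP1}. It passes to the limit in $m$ by means of uniform density estimates, a Go\l\k{a}b-type theorem and a density theorem in $GSBD$. The closest work to ours is the later paper \cite{KP3}, which also covers higher dimensions and disconnected substrates. It applies the direct method to a weak energy without the wetting-layer term, as we do. There, both compactness and lower semicontinuity are obtained by cutting small voids around the cracks, and the decay estimate rests on the approximation theorem of \cite{CCI}. Voids with Dirichlet conditions are treated in \cite{CF}.

None of these constructions, and no result of \cite{KP1,KP2,KP3}, is used here. Besides standard facts, we quote two general theorems on $GSBD^2$, neither of which involves voids, weights or minimality: the compactness theorem of \cite{ChC}, which \cite{KP2,KP3} also use, and the Korn inequality of \cite{CCS}.

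\subsection{Paper organization and outline of the proofs}

Section \ref{sec:setting} contains the model, a weak formulation, the main theorem and the two examples.

In Section \ref{sec:decay} we show that weak minimizers have closed cracks. We follow the compactness scheme of De Giorgi, Carriero and Leaci \cite{DCL}, adapted to elasticity in \cite{CFI,CCI,FLS}. The Korn inequality lets us treat cracks and voids together with one competitor, and no rescaled functionals are needed. The area is restored by an elastic version of the $\varepsilon$--$\varepsilon^\beta$ property of Cinti, Pratelli and Saracco \cite{CP,PS}.

In Section \ref{sec:compact} we prove compactness and lower semicontinuity. If $|f|\le1$, the function $\chi_Af(u\cdot\xi)$ jumps by at most $1$ across the free boundary and by at most $2$ across a crack, and these are exactly the weights in the energy. Such test functions are in the spirit of the definition of $GSBD$ \cite{DM} and of jointly convex integrands \cite{AFP,FPS}. The terms on the substrate are handled by a convex combination.

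These two sections give (a). In Section \ref{sec:proof} we deduce (b) by the classical differential inequality for the area, and (c) by the contradiction scheme of Esposito and Fusco \cite{EF}, with a deformation adapted to symmetric gradients. The quoted results are stated in Appendix \ref{app}.

\section{Mathematical setting}\label{sec:setting}

We write $\p A$ and $\p^*A$ for the topological and the reduced boundary of $A$, $P(A)$ for its perimeter in $\R^2$, and $A^{(\delta)}$ for its points of density $\delta$. The notation $M\simeq N$ means $\cH^1(M\Delta N)=0$. Integrals on rectifiable sets are taken with respect to $\cH^1$, and in them $\varphi$ stands for $\varphi(x,\nu(x))$, where $\nu$ is a unit normal to the set. A rigid displacement is an affine map $a$ with $e(a)=0$.

\subsection{The SDRI model}

Let $\Omega$ and $S$ be disjoint bounded connected Lipschitz open sets, with $S$ possibly empty, such that $\Sigma:=\p\Omega\cap\p S$ is a Lipschitz $1$-manifold. The open set $D:=\Int(\Omega\cup S\cup\Sigma)$ contains all of $\Sigma$ except its endpoints. Let $\nu_\Sigma$ be the outer normal of $S$. Fix $u_0\in H^1(\R^2;\R^2)$, and let $M_0:=e(u_0)$ in $\Omega$ and $M_0:=0$ in $S$. Set $W(x,M):=\C(x)M:M$, where we may take $\C(x)$ symmetric.

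The class $\tC$ consists of the pairs $(A,u)$ with $A\subset\overline\Omega$ measurable, $\cH^1(\p A)<\infty$, and
$$
u\in GSBD^2(\Int(A\cup S\cup\Sigma))\cap H^1_\loc(\Int A\cup S).
$$
The subclass $\cC$ is defined by requiring $\p A$ to be rectifiable. Let $S_u^A$ be the set of points of $A^{(1)}$, in the rectifiable part of $\p A$, where the two traces of $u$ differ. Let $J_u$ be the set of points of $\Sigma\cap\p^*A$ where the traces of $u$ from $A$ and from $S$ differ. (This is how $J_u$ is used in \cite[Section 4]{KP2}, where $u$ is extended to $D$.) The \emph{wetting layer} is $\Lambda(A):=\Sigma\cap A^{(0)}\cap\p A$. With
$$
\cF_0(A,u):=\int_{A\cup S}W(x,e(u)-M_0)\,dx+\int_{\Omega\cap\p^*A}\varphi+\int_{\Sigma\cap\p^*A\setminus J_u}\beta+\int_{J_u}\varphi,
$$
the two energies are
\begin{align*}
\cF(A,u)&:=\cF_0(A,u)+2\int_{\Omega\cap(A^{(0)}\cup A^{(1)})\cap\p A}\varphi+\int_{\Lambda(A)}(\varphi+\beta)&&\text{on }\cC,\\
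\tF(A,u)&:=\cF_0(A,u)+2\int_{S_u^A}\varphi&&\text{on }\tC.
\end{align*}
The hypotheses of \cite{KP2}, which we assume throughout, are the following.
\begin{itemize}
\item[(H1)] $\varphi\in C(\overline\Omega\times\R^2)$, each $\varphi(x,\cdot)$ is a norm, and $c_1|\xi|\le\varphi(x,\xi)\le c_2|\xi|$ with $c_1>0$.
\item[(H2)] $\beta\in L^\infty(\Sigma)$ and $|\beta|\le\varphi(\cdot,\nu_\Sigma)$ a.e.\ on $\Sigma$.
\item[(H3)] $\C\in L^\infty(\Omega\cup S)\cap C^0(\overline\Omega)$ and $2c_3|M|^2\le W(x,M)\le2c_4|M|^2$ for symmetric $M$, with $c_3>0$.
\item[(H4)] Either $0<\fm<|\Omega|$, or $\fm=|\Omega|$ and $S=\emptyset$.
\end{itemize}
By (H2), $\cF\ge\tF$ on $\cC$.

\subsection{Auxiliary model}

Let $\cC^*$ consist of the pairs $(A,w)$ such that $A\subset\Omega$ has finite perimeter, $w\in GSBD^2(D)\cap H^1(S)$, and $w=0$ on $\Omega\setminus A$. To such a pair we associate the set $K:=\Omega\cap(\p^*A\cup J_w)$, the measure on $\Omega$
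$$
\mu:=W(x,e(w))\,\cL^2+\varphi\,\cH^1\res\p^*A+2\varphi\,\cH^1\res(A^{(1)}\cap J_w)\ \ge\ c_1\cH^1\res K,
$$
and the energy
$$
\cE(A,w):=\mu(\Omega)+\int_SW(x,e(w+u_0))\,dx+\int_{\Sigma\cap\p^*A\setminus J_w}\beta+\int_{\Sigma\cap\p^*A\cap J_w}\varphi.
$$
This energy is bounded below, and it does not change if a rigid displacement is added to $w$ on $A\cup S$. If $(A,u)\in\tC$, then by (G2) of Appendix \ref{app} and Korn's inequality in $S$,
\begin{equation}\label{embed}
w:=(u-u_0)\chi_{A\cup S}\quad\text{satisfies}\quad(A\cap\Omega,w)\in\cC^*,\quad\cE(A\cap\Omega,w)=\tF(A,u).
\end{equation}
Indeed, $u_0$ has no jumps, so that $A^{(1)}\cap J_w\simeq S_u^A$ and $\Sigma\cap\p^*A\cap J_w\simeq J_u$.

Most competitors will be obtained by \emph{gluing}. Let $U\subset\subset\Omega$ be a disc or a square, $B\subset U$ a set of finite perimeter, and $z\in H^1(U;\R^2)$. If $(A,w)$ is replaced in $U$ by $(B,z\chi_B)$, the energy increases by at most
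\begin{equation}\label{glue}
\int_BW(x,e(z))\,dx+\int_{U\cap\p^*B}\varphi-\mu(U)+2c_2\cH^1(N),
\end{equation}
where $N\subset\p U$ is the set where the inner traces of $(\chi_A,w)$ and $(\chi_B,z\chi_B)$ differ. The reason is that the surface density at a point of $\p U$ lies in $[0,2c_2]$ and is determined by the inner and outer traces.

\subsection{Main results}

The two additional hypotheses are assumed only where stated.
\begin{itemize}
\item[(H5)] For a.e.\ $x\in\Sigma$ with $\beta(x)>-\varphi(x,\nu_\Sigma(x))$ there are $r,\kappa>0$ such that
$$
\int_{\Omega\cap\p^*F}\varphi+\int_{\Sigma\cap\p^*F}\beta\ge\kappa|F|^{1/2}\quad\text{for all $F\subset\Omega\cap B_r(x)$ of finite perimeter.}
$$
\item[(H6)] $\C$ and $\varphi(\cdot,\nu)$ are locally Lipschitz in $\Omega$, uniformly for $|\nu|=1$.
\end{itemize}

\begin{theorem}[\textbf{Existence}]\label{thm:main}
Assume {\rm(H1)--(H4)}. For $\cG\in\{\cF,\tF\}$ consider, in the domain of $\cG$, the problem
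\begin{equation}\label{P}
\inf\{\cG(A,u):\ |A|=\fm\}.
\end{equation}
\begin{itemize}
\item[(1)] Problem \eqref{P} has a solution for $\cG=\tF$, and its value is the same for both energies.
\item[(2)] If {\rm(H5)} holds, problem \eqref{P} has a solution for $\cG=\cF$.
\item[(3)] Let $\alpha=1/2$, or let $\alpha=1$ and assume {\rm(H6)}. There is $\lambda_1>0$ such that, for both energies and every $\lambda\ge\lambda_1$, the solutions of \eqref{P} are exactly the unconstrained minimizers of $\cG(A,u)+\lambda\big||A|-\fm\big|^\alpha$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition (H5) is empty if $S=\emptyset$ or $\beta=-\varphi(\cdot,\nu_\Sigma)$. It follows from the relative isoperimetric inequality if $\beta\ge0$. It also holds if $\Sigma$ is piecewise $C^1$ and $\beta$ is piecewise continuous. To see this, take a point $x$ as in (H5), other than an endpoint, at which $\beta$ and $\nu_\Sigma$ are continuous. Choose $\xi$ with $\xi\cdot\nu_\Sigma(x)>-\beta(x)$ and $|\xi\cdot n|<\varphi(x,n)$ for all unit $n$. Both inequalities persist near $x$, with a margin. By the divergence theorem, $\int_{\Sigma\cap\p^*F}\beta\ge-\int_{\Omega\cap\p^*F}\xi\cdot\nu_F$. Hence the left side in (H5) controls $\cH^1(\Omega\cap\p^*F)$, and thus $|F|^{1/2}$.
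\end{remark}

\subsection{Examples}

Neither (H5) nor (H6) can be omitted, although we do not know whether the condition on $\C$ in (H6) is needed. In both examples $u_0=0$ and $\C$ is the identity. We use that the elastic and crack terms are nonnegative and that delamination costs at least as much as adhesion.

\begin{example}[\textbf{$\cF$ need not have a minimizer}]\label{ex:wet}
Let $Z\subset[0,1]$ be a nowhere dense compact set of positive length containing $0$ and $1$, and let $\ell_j$ be the lengths of its gaps. Set
$$
\Omega:=\{0<x_1<1,\ -\sqrt3\,\mathrm{dist}(x_1,Z)<x_2<1\},\qquad S:=B_3(0)\setminus\overline\Omega,
$$
so that $\Sigma=\p\Omega$. Below the $j$-th gap, $\Omega$ contains an open equilateral triangle $T_j$ of side $\ell_j$. Let $\Sigma'$ be the union of the slanted sides of these triangles and $Z':=Z\times\{0\}$. Take $\varphi(x,\xi):=|\xi|$, $\beta:=-3/4$ on $\Sigma'\cup Z'$, $\beta:=1$ on the rest of $\Sigma$, and $\fm:=\sum_j|T_j|$.

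Consider $T_1\cup\dots\cup T_n$, together with a disc that supplies the missing area, and $u=0$. As $n\to\infty$, its energy tends to $-\frac12\sum_j\ell_j=-\frac14\cH^1(\Sigma')$.

On the other hand, let $(A,u)\in\cC$. The divergence theorem for the field $e_2$ gives $\cH^1(\Omega\cap\p^*A)\ge\int_{\Sigma\cap\p^*A}\nu_\Sigma\cdot e_2$, so
$$
\cF(A,u)\ge\int_{\Sigma\cap\p^*A}(\beta+\nu_\Sigma\cdot e_2)+\int_{\Lambda(A)}(1+\beta)\ge-\tfrac14\cH^1(\Sigma'\cap\p^*A)+\tfrac14\cH^1(Z'\cap\p A).
$$
Here we used that the first integrand equals $-\frac14$ on $\Sigma'$, that both equal $\frac14$ a.e.\ on $Z'$, that they are otherwise nonnegative, and that $\Sigma\cap\p A\simeq(\Sigma\cap\p^*A)\cup\Lambda(A)$. If $\p^*A$ contains almost all of $\Sigma'$, then the closed set $\p A$ contains $\overline{\Sigma'}\supset Z'$. Hence $\cF(A,u)>-\frac14\cH^1(\Sigma')$ in every case, and the infimum is not attained.
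\end{example}

\begin{example}[\textbf{The linear penalization may fail}]\label{ex:pen}
Let $\Omega:=(0,1)\times(-1,1)$, $S:=(0,1)\times(1,2)$, $\fm:=1$, $\beta:=3$, and
$$
\varphi(x,\xi):=2|\xi_1|+b(x_2)|\xi_2|,\qquad b(s):=2+(s^+)^{1/2}-\tfrac12(s^-)^{2/3}\in[\tfrac32,3].
$$
Let $(A,u)$ be admissible with $|A|=1$, and let $1+h(x_1)$ be the length of the vertical section of $A$ at $x_1$. Then $h$ has mean zero. Set $H:=\|h\|_\infty$ and $m:=\int h^+=\int h^-$. The term $2|\xi_1|$ contributes at least $2|Dh|((0,1))\ge2H$ to the energy, so $\cG(A,u)\ge2$ if $H=1$.

Suppose $H<1$. Almost every section either equals $(-1,h(x_1))$ or has at least two endpoints in $(-1,1]$. In both cases it contributes at least $b(h(x_1))$ to the remaining surface terms. Thus $\cG(A,u)\ge2$ if $H=0$. If $0<H<1$, Jensen's inequality gives
$$
\cG(A,u)\ge2H+\int_0^1b(h)\,dx_1\ge2+2H+mH^{-1/2}-\tfrac12m^{2/3}\ge2,
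$$
because $\max\{H,mH^{-1/2}\}\ge m^{2/3}$. Therefore $((0,1)\times(-1,0),0)$, which has energy $2$, solves \eqref{P} for both energies. But for any $\lambda$, the linearly penalized energy of $((0,1)\times(-1,-\delta),0)$ is $2-\frac12\delta^{2/3}+\lambda\delta$, which is less than $2$ for small $\delta>0$.
\end{example}

\section{Decay estimates for weak minimizers}\label{sec:decay}

We call $(A,w)\in\cC^*$ a \emph{weak minimizer} if $0<|A|<|\Omega|$ and it minimizes $\cE$ among the pairs of the same area. The aim of this section is the following result.

\begin{theorem}[\textbf{Closedness of the cracks}]\label{thm:closed}
Let $(A,w)$ be a weak minimizer. After a change of $A$ on a Lebesgue null set, $A$ is open, $w\in H^1_\loc(A)$, and $\Omega\cap\p A\simeq K$.
\end{theorem}

We first add voids to the Korn inequality.

\begin{lemma}\label{lem:korn}
Let $(A,w)\in\cC^*$, let $U\subset\Omega$ be an open disc or rectangle, and let $L:=\cH^1(K\cap U)$. There are $\omega\subset U$ and $v\in H^1(U;\R^2)$ such that $w=v$ and $\chi_A$ is constant a.e.\ in $U\setminus\omega$, and
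$$
P(\omega)\le CL,\qquad|\omega|\le CL^2,\qquad\|e(v)\|_{L^2(U)}\le C\|e(w)\|_{L^2(U)}.
$$
The constant $C$ depends only on the shape of $U$, not on its size.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:CCS}, and add to $\omega$ the smaller of the sets $U\cap A$ and $U\setminus A$. By the relative isoperimetric and trace inequalities, this set has perimeter at most $CL$. The isoperimetric inequality then bounds $|\omega|$. All the estimates are invariant under dilations.
\end{proof}

Next we relax the constraint. A point $x\in\Omega\cap\p^*A$ is called \emph{flat} if the measures $r^{-1}\mu(x+r\,\cdot)$ converge locally weakly* to $\varphi(x,\nu_A(x))\,\cH^1\res\nu_A(x)^\perp$ as $r\to0$. By De Giorgi's blow-up theorem and (G3), almost every point of $\Omega\cap\p^*A$ is flat. If $0<|A|<|\Omega|$, this set has positive length, since $\Omega$ is connected.

\begin{lemma}\label{lem:almost}
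Let $(A,w)$ be a weak minimizer. For every $\epsilon>0$ there is $r_\epsilon>0$ such that
$$
\cE(A,w)\le\cE(A',w')+\epsilon\big||A'|-|A|\big|^{1/2}
$$
whenever $(A',w')\in\cC^*$ agrees with $(A,w)$ outside some disc of radius $r_\epsilon$.
\end{lemma}

\begin{proof}
Fix two flat points. A small disc stays away from at least one of them, and we restore the area there. It thus suffices to show that, near a flat point, the area can be changed by any small $m\neq0$ at a cost of at most $\epsilon|m|^{1/2}$, within a square that shrinks to the point as $m\to0$.

Let the point be $0$, with $\nu_A(0)=e_2$. Fix $\eta\in(0,\frac12)$ with $8c_2\sqrt\eta<\epsilon$, and set
$$
r:=(|m|/\eta)^{1/2},\qquad Q:=(-r,r)^2,\qquad R^\pm:=Q\cap\{\pm x_2>\eta r\}.
$$
As $m\to0$ we have $\mu(R^\pm)=o(r)$, $\mu(Q)=2r\varphi(0,e_2)+o(r)$, and $A\cap Q$ differs from the lower half of $Q$ by an area $o(r^2)$. Lemma \ref{lem:korn} gives sets $\omega^\pm\subset R^\pm$ of perimeter $o(r)$ such that $A$ fills $R^-\setminus\omega^-$ and misses $R^+\setminus\omega^+$. It also gives $v\in H^1(R^-)$, equal to $w$ outside $\omega^-$, with $\int|e(v)|^2=o(r)$. By Korn's inequality, $v$ has an extension $z\in H^1(Q)$ with $\int_Q|e(z)|^2=o(r)$.

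Choose $t$ so that $B:=Q\cap\{x_2<t\}$ has area $|A\cap Q|+m$. Then $|t|=\eta r/2+o(r)<\eta r$. Glue $(B,z\chi_B)$ into $Q$. Up to a null set, the traces on $\p Q$ can differ only on $\p^*\omega^\pm$ and on $\{|x_2|\le\eta r\}$. By \eqref{glue}, the cost is at most $8c_2\eta r+o(r)=(8c_2\sqrt\eta+o(1))|m|^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:decay}
Let $(A,w)$ be a weak minimizer. There are $\tau,\varepsilon,r_0\in(0,1)$ such that, whenever $B_r(x)\subset\Omega$ and $r\le r_0$,
$$
\cH^1(K\cap B_r(x))\le\varepsilon r\quad\Longrightarrow\quad\mu(B_{\tau r}(x))\le\tau^{3/2}\mu(B_r(x)).
$$
\end{proposition}

\begin{proof}
In this proof $C$ does not depend on $\tau$. Fix $\tau\in(0,\frac14)$ and suppose that no $\varepsilon,r_0$ work. Then there are discs $U_k=B_{r_k}(x_k)\subset\Omega$, with $r_k\to0$ and $x_k\to\bar x\in\overline\Omega$, such that
$$
L_k:=\cH^1(K\cap U_k)=o(r_k),\qquad\mu(B_{\tau r_k}(x_k))>\tau^{3/2}\gamma_k,\quad\text{where }\gamma_k:=\mu(U_k).
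$$
Note that $\gamma_k>0$ and $L_k\le\gamma_k/c_1$. Let $\omega_k,v_k$ be given by Lemma \ref{lem:korn} in $U_k$. By Korn's inequality there are rigid displacements $a_k$ such that
$$
V_k(y):=\gamma_k^{-1/2}(v_k-a_k)(x_k+r_ky)\quad\text{satisfies}\quad\|V_k\|_{H^1(B_1)}\le C.
$$
Along a subsequence, $V_k\to V$ weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$.

Comparison with $(A,w+t\phi\chi_A)$ gives $\int_\Omega\C e(w):e(\phi)=0$ for all $\phi\in C_c^1(\Omega;\R^2)$. The rescaled strains $r_k\gamma_k^{-1/2}e(w)(x_k+r_k\,\cdot)$ are bounded in $L^2(B_1)$ and equal $e(V_k)$ outside sets of vanishing area. Hence they converge weakly to $e(V)$, and $\mathrm{div}(\C(\bar x)e(V))=0$ in $B_1$. The interior estimate for systems with constant coefficients yields
\begin{equation}\label{int}
\int_{B_{2\tau}}|e(V)|^2\le C\tau^2.
\end{equation}

For a.e.\ $\rho\in(\tau,2\tau)$, let $h$ be the harmonic function in $B_\rho$ with boundary values $V_k-V$. By Fourier series and the Cauchy--Schwarz inequality,
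$$
\int_{B_\rho}|\nabla h|^2\le\|V_k-V\|_{L^2(\p B_\rho)}\|\nabla(V_k-V)\|_{L^2(\p B_\rho)}=:q_k(\rho),\qquad\text{and}\quad\int_\tau^{2\tau}q_k\,d\rho\to0.
$$
In $B_{\rho r_k}(x_k)$ we glue $(B,z\chi_B)$, where $z:=a_k+\gamma_k^{1/2}(V+h)((\cdot-x_k)/r_k)$, and $B$ is the whole disc or the empty set according to the value of $\chi_A$ on $U_k\setminus\omega_k$. For a.e.\ $\rho$, the traces differ only on $\omega_k$. The area changes by at most $|\omega_k|\le CL_k^2$. So Lemma \ref{lem:almost}, \eqref{glue} and \eqref{int} give
$$
\mu(B_{\tau r_k}(x_k))\le C\gamma_k\big(\tau^2+q_k(\rho)\big)+2c_2\cH^1\big(\omega_k\cap\p B_{\rho r_k}(x_k)\big)+o(L_k),
$$
uniformly in $\rho$. The average of the second term over $\rho\in(\tau,2\tau)$ is at most $2c_2|\omega_k|/(\tau r_k)=o(L_k)$. Averaging, dividing by $\gamma_k$ and letting $k\to\infty$, we find $\tau^{3/2}\le C\tau^2$. This is false if $\tau$ is small.
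\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $O$ be the set of $x\in\Omega$ such that $\mu(B_r(x))=o(r)$ as $r\to0$. Suppose that
\begin{equation}\label{small}
B_r(x)\subset\Omega\quad\text{and}\quad\mu(B_r(x))<c_1\varepsilon r\quad\text{for some }r\le r_0.
\end{equation}
By induction, Proposition \ref{prop:decay} gives $\mu(B_{\tau^nr}(x))\le\tau^{3n/2}c_1\varepsilon r$ for all $n$, so $x\in O$. Conversely, every point of $O$ satisfies \eqref{small}. Since \eqref{small} is an open condition on $x$, the set $O$ is open. By (G3), $\Omega\setminus O\simeq K$.

Lemma \ref{lem:korn} with $L=0$ shows that, on every disc contained in $O$, the function $w$ is $H^1$ and $\chi_A$ is a.e.\ constant. Replace $A$ by the union of those discs on which $\chi_A=1$. Then $A$ is open, $w\in H^1_\loc(A)$, and $\Omega\cap\p A\subset\Omega\setminus O\simeq K$. Conversely, $\p^*A\subset\p A$, and $\cH^1(J_w\cap\Omega\setminus\p A)=0$ because $w\in H^1_\loc(\Omega\setminus\p A)$.
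\end{proof}

\begin{remark}[\textbf{Density estimates}]
Let $B_r(x)\subset\subset\Omega$. Gluing in a concentric disc of area $|A\cap B_r(x)|$, with $z=0$, shows that $\mu(B_r(x))\le6\pi c_2r$. Fix $n$ with $6\pi c_2\tau^{n/2}<c_1\varepsilon$. If $r\le r_0$ and $\cH^1(K\cap B_r(x))\le\varepsilon\tau^nr$, then $n$ applications of Proposition \ref{prop:decay} give \eqref{small} at the radius $\tau^nr$. Hence
$$
\varepsilon\tau^nr\le\cH^1(\p A\cap B_r(x))\le6\pi c_2r/c_1\qquad\text{if $x\in\p A$ and $r\le r_0$.}
$$
These are the density estimates of \cite[Theorem 2.7]{KP2}, with other constants and with a radius $r_0$ that may depend on the minimizer.
\end{remark}

\section{Compactness and lower-semicontinuity properties}\label{sec:compact}

The cut-off $\psi$ below is needed only for the linear penalization; existence uses $\psi=0$.

\begin{proposition}\label{prop:lsc}
Let $(A_k,w_k)\in\cC^*$ have bounded energy, and let $\mu_k$ be the associated measures. There are a subsequence and $(A,w)\in\cC^*$ such that $A_k\to A$ in $L^1$ and, for every $\psi\in C_c(\Omega;[0,1])$,
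$$
\cE(A,w)-\int\psi\,d\mu\le\liminf_{k\to\infty}\Big(\cE(A_k,w_k)-\int\psi\,d\mu_k\Big).
$$
\end{proposition}

\begin{proof}
We pass to subsequences without relabelling.

\emph{Step 1: Compactness and the elastic energy.}
The quantities $P(A_k)$, $\cH^1(J_{w_k})$ and $\|e(w_k)\|_{L^2(D)}$ are bounded. We may assume that $\chi_{A_k}\to\chi_A$ a.e.\ and that $|e(w_k)|\rightharpoonup\gamma$ in $L^2(D)$. After subtracting rigid displacements on $A_k\cup S$, we may also assume, by Korn's inequality in $S$, that $w_k$ converges weakly in $H^1(S)$ and a.e.\ in $S$.

Let $E$ and $w$ be given by Theorem \ref{thm:ChC} in $D$. Up to Lebesgue null sets, $E\subset A$ and $w=0$ on $\Omega\setminus A$, so $(A,w)\in\cC^*$. Since $e(w_k)\rightharpoonup e(w)$ in $L^2(D\setminus E)$ and $e(w)=0$ in $E\subset\Omega$, the elastic terms, weighted by $1-\psi$, are lower semicontinuous by convexity.

Finally, $|w_k(x)\cdot\xi|\to\infty$ in measure for $(x,\xi)\in E\times B_1$. So, along a subsequence, there is a set $\Xi\subset\R^2$ of full measure such that $|w_k\cdot\xi|\to\infty$ a.e.\ in $E$ for all $\xi\in\Xi$.

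\emph{Step 2: Boundaries and cracks.}
Let $(G_k,G)$ be either $(A_k,A)$ or $(A_k\cup S,A\cup S)$. Define on $D$ the measure
$$
\sigma_G:=\varphi\,\cH^1\res\p^*G+2\varphi\,\cH^1\res(G^{(1)}\cap J_w),
$$
which is carried by $\overline\Omega$, and define $\sigma_k$ likewise from $(G_k,w_k)$. We may assume that $\sigma_k\overset{*}{\rightharpoonup}\sigma$ in $D$. We claim that $\sigma\ge\sigma_G$.

Fix $x\in D\cap\overline\Omega$, and $\xi\in\Xi$ with $|\xi\cdot n|<\varphi(x,n)$ for all unit $n$. The same inequality holds at the points of $\overline\Omega$ in a disc $U\subset D$ centred at $x$. Let $f\in C^1(\R;[-1,1])$ equal $1$ outside a compact set, and put $f(\infty):=1$. Set $\bar w\cdot\xi:=w\cdot\xi$ outside $E$ and $\bar w\cdot\xi:=\infty$ on $E$. Then
$$
z_k:=\chi_{G_k}f(w_k\cdot\xi)\ \to\ z:=\chi_Gf(\bar w\cdot\xi)\quad\text{in }L^1(D).
$$
On a.e.\ line parallel to $\xi$, the function $z_k$ jumps by at most $1$ on $\p^*G_k$, by at most $2$ on $G_k^{(1)}\cap J_{w_k}$, and nowhere else. By (G1), $|D_\xi z_k|\le C|e(w_k)|\cL^2+\sigma_k$ in $U$, where $C$ depends on $f$ and $\xi$. In the limit,
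$$
|D_\xi z|\le C\gamma\,\cL^2+\sigma\quad\text{in }U.
$$
Since $\gamma\in L^2$, we have $\int_{B_r(x)}\gamma=o(r)$. Suppose that $z$ has approximate limits $z^\pm$ at $x$ on the two sides of a line with normal $\nu$. Blowing up at $x$, and using again the lower semicontinuity of the total variation, we get
\begin{equation}\label{dens}
\liminf_{r\to0}\frac{\sigma(B_r(x))}{2r}\ge|z^+-z^-|\,|\xi\cdot\nu|.
\end{equation}

At $x\in\p^*G$ we take $f\equiv1$, so that $|z^+-z^-|=1$. Almost every $x\in G^{(1)}\cap J_w$ lies either in $E^{(0)}$, or in $\p^*E$ with $\nu_E=\pm\nu$; recall that $E$ has finite perimeter and $w=0$ on $E$. In both cases, for a.e.\ $\xi$, the function $\bar w\cdot\xi$ has two distinct one-sided approximate limits in $\R\cup\{\infty\}$. We choose $f$ equal to $1$ at one of them and to $-1$ at the other, so that $|z^+-z^-|=2$. The supremum of $|\xi\cdot\nu|$ over the allowed $\xi$ is $\varphi(x,\nu)$. Hence \eqref{dens} and (G3) prove the claim. In particular,
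\begin{equation}\label{weighted}
\int\phi\,d\sigma_G\le\liminf_{k\to\infty}\int\phi\,d\sigma_k\qquad\text{for every continuous $\phi\ge0$ on $D$.}
\end{equation}

\emph{Step 3: The substrate.}
Let $\theta:D\to[0,1]$ be any Borel function with $(2\theta-1)\varphi(\cdot,\nu_\Sigma)=\beta$ a.e.\ on $\Sigma$; it exists by (H2). The surface part of $\cE(A,w)-\int\psi\,d\mu$ equals
\begin{equation}\label{convex}
\int(1-\psi)\theta\,d\sigma_A+\int(1-\psi)(1-\theta)\,d\sigma_{A\cup S}-\int_\Sigma(1-\theta)\varphi,
\end{equation}
and the same holds for each $k$. Indeed, $\sigma_A=\sigma_{A\cup S}$ in $\Omega$. On the uncovered, bonded and delaminated parts of $\Sigma$, the densities of $(\sigma_A,\sigma_{A\cup S})$ are $(0,\varphi)$, $(\varphi,0)$ and $(\varphi,2\varphi)$, so that \eqref{convex} has densities $0$, $\beta$ and $\varphi$.

Replacing $\theta$ by a continuous $\theta':D\to[0,1]$ changes \eqref{convex} by at most $3c_2\|\theta-\theta'\|_{L^1(\Sigma)}$, for every configuration. With $\theta'$, lower semicontinuity follows from \eqref{weighted}. Letting $\theta'\to\theta$ in $L^1(\Sigma)$ ends the proof.
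\end{proof}

\section{Proof of the main results}\label{sec:proof}

If $\fm=|\Omega|$ and $S=\emptyset$, then $\cG\ge0=\cG(\Omega,u_0)$ and Theorem \ref{thm:main} is immediate. So let $0<\fm<|\Omega|$. For $m\in[0,|\Omega|]$ set
$$
g(m):=\min\{\cE(A,w):\ (A,w)\in\cC^*,\ |A|=m\}.
$$
The minimum exists by Proposition \ref{prop:lsc}. By \eqref{embed}, $\cG(A,u)\ge g(|A|)$ for both energies.

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
Let $(A,w)$ be a weak minimizer of area $\fm$, with $A$ as in Theorem \ref{thm:closed}, and let $u:=w+u_0$. Since $\p A\subset(\Omega\cap\p A)\cup\p\Omega$ is rectifiable, $(A,u)\in\cC$. Moreover $\Omega\cap\p A\setminus\p^*A\simeq A^{(1)}\cap J_w$. Hence
\begin{equation}\label{final}
\tF(A,u)=g(\fm),\qquad\cF(A,u)=g(\fm)+\int_{\Lambda(A)}(\varphi+\beta).
\end{equation}
In particular $(A,u)$ solves \eqref{P} for $\tF$.

\emph{Step 1: Under} (H5) \emph{the last integral vanishes, which gives} (2).
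Let $x\in\Sigma\cap\p A$ be a point at which the inequality in (H5) holds. Since $A$ is open, $m(\rho):=|A\cap B_\rho(x)|>0$ for all $\rho>0$. For a.e.\ small $\rho$, removing $F:=A\cap B_\rho(x)$ from $A$ creates a free boundary of length at most $m'(\rho)$. By (H5), it saves at least
$$
\int_{\Omega\cap B_\rho(x)\cap\p^*A}\varphi+\int_{\Sigma\cap B_\rho(x)\cap\p^*A}\beta\ge\kappa\sqrt{m(\rho)}-c_2m'(\rho).
$$
Lemma \ref{lem:almost} with $\epsilon=\kappa/2$ gives $\kappa\sqrt m\le4c_2m'$. Thus $\sqrt{m(\rho)}\ge\kappa\rho/(8c_2)$ for small $\rho$, and $x\notin A^{(0)}$. Therefore $\varphi+\beta=0$ a.e.\ on $\Lambda(A)$.

\emph{Step 2: Without} (H5), \emph{the infimum of $\cF$ is still $g(\fm)$.}
Fix $\epsilon>0$. By Fubini's theorem and (G3), a.e.\ $x\in\Lambda(A)$ has arbitrarily small radii $r<\epsilon$ with
$$
\cH^1(\overline A\cap\p B_r(x))+\cH^1(\p^*A\cap B_r(x))\le\epsilon r,\qquad r\le\cH^1(\Sigma\cap B_r(x)).
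$$
By the Vitali--Besicovitch theorem, finitely many such closed discs, pairwise disjoint, cover $\Lambda(A)$ up to a length $\epsilon$. Their radii sum to at most $\cH^1(\Sigma)$. Remove these discs from $A$. The new boundary, the lost contact region and the remaining wetting layer each have length $O(\epsilon)$, and the lost area is $O(\epsilon)$. Restore the area by adding a disc in the nonempty open set $\Omega\setminus\overline A$, with displacement $u_0$. By \eqref{final}, the resulting pair in $\cC$ has energy $\cF\le g(\fm)+O(\sqrt\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
It suffices to find $\lambda_0$ such that
\begin{equation}\label{calm}
g(\fm)\le g(m)+\lambda_0|m-\fm|^\alpha\qquad\text{for all }m\in[0,|\Omega|].
\end{equation}
Indeed, for $\lambda\ge\lambda_1:=\lambda_0+1$ the penalized energy is then at least $g(\fm)+\big||A|-\fm\big|^\alpha$, while $g(\fm)$ is the value of \eqref{P} by (1). As $g$ is bounded below, only values of $m$ close to $\fm$ matter.

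\emph{Step 1: The case $\alpha=1/2$.}
Let $(A,w)$ realize $g(m)$, with $\delta:=|m-\fm|$ small. Both $A$ and $\Omega\setminus A$ have area at least $2\kappa|\Omega|$, where $\kappa>0$ depends only on $\fm/|\Omega|$. Take a grid of squares of area $\delta/\kappa$. Those compactly contained in $\Omega$ cover all of it but an area $\kappa|\Omega|$. So one of them contains an area at least $\delta$ of $A$, and one contains an area at least $\delta$ of $\Omega\setminus A$. Into the appropriate square, glue a rectangle that makes the total area $\fm$, with $z=0$. By \eqref{glue}, this costs $O(\sqrt\delta)$.

\emph{Step 2: The case $\alpha=1$; choice of a square.}
Assume (H6). If \eqref{calm} fails for every $\lambda_0$, there are weak minimizers $(A_k,w_k)$, with $A_k$ as in Theorem \ref{thm:closed}, such that $t_k:=\fm-|A_k|\to0$ and
\begin{equation}\label{contra}
\cE(A_k,w_k)+k|t_k|<g(\fm).
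\end{equation}
The limit $(A,w)$ given by Proposition \ref{prop:lsc} has area $\fm$, so $\cE(A_k,w_k)\to\cE(A,w)=g(\fm)$. The same proposition then yields $\limsup_k\mu_k(F)\le\mu(F)$ for every compact $F\subset\Omega$.

Let $0$ be a flat point of $(A,w)$, with normal $\nu$. Choose $\xi$ with $\xi\cdot\nu=\varphi(0,\nu)$ and $|\xi\cdot n|\le\varphi(0,n)$ for all $n$. Let $M$ be the matrix of determinant $1$ with $Me_1\perp\nu$ and $Me_2=\xi/\varphi(0,\nu)$. The substitution $w\mapsto M^Tw(M\,\cdot)$, which replaces $\varphi(x,n)$ by $\varphi(Mx,M^{-T}n)$, gives a problem of the same form. We may therefore assume that
$$
\nu=e_2,\qquad\varphi(0,n)\ge\varphi_0|n_2|\ \text{ for all }n,\qquad\text{where }\varphi_0:=\varphi(0,e_2).
$$
Let $Q:=(-r,r)^2$ and $R^\pm:=Q\cap\{\pm x_2>r/2\}$. Given a small $\delta>0$, fix $r$ so small that $Q\subset\subset\Omega$, that $\varphi(x,n)\ge(1-\delta)\varphi_0|n_2|$ on $Q$, and that for all large $k$
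$$
\mu_k(R^\pm)\le\delta r,\qquad\mu_k(Q)\le(2\varphi_0+\delta)r,\qquad|R^-\setminus A_k|+|R^+\cap A_k|\le\delta r^2.
$$

\emph{Step 3: Good rows and columns.}
From now on we write $(A,w,t)$ for $(A_k,w_k,t_k)$, and $w=(w^1,w^2)$. No constant depends on $k$. Lemma \ref{lem:korn} gives $\omega^\pm\subset R^\pm$ with $P(\omega^\pm)\le C_0\delta r$, where $C_0$ is independent of $\delta$ and $r$, such that $A$ fills $R^-\setminus\omega^-$ and misses $R^+\setminus\omega^+$. It also gives $v\in H^1(R^-)$, equal to $w$ outside $\omega^-$. After subtracting a rigid displacement on $A\cup S$, we have $\|v\|_{H^1(R^-)}\le C$.

By (G1), the horizontal or vertical lines that meet $\omega^\pm$ in positive length have measure at most $P(\omega^\pm)$. Let $Y^\pm$ be the set of heights of the remaining rows of $R^\pm$. Then $|Y^\pm|\ge r/4$ for small $\delta$. Every column of $Q$ that meets $\omega^+\cup\omega^-$ in zero length must meet $\p A$, and the total number of intersections is
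$$
\int_{-r}^r\#\big(\p A\cap Q\cap\{x_1=s\}\big)\,ds=\int_{Q\cap\p A}|\nu\cdot e_2|\le\frac{2\varphi_0+\delta}{(1-\delta)\varphi_0}\,r.
$$
Hence, for small $\delta$, the abscissae of those columns that meet $\p A$ exactly once form a set $X$ with $|X|\ge r$. On almost every such column, $A$ is a single segment that starts at the bottom of $Q$. Along it $\p_2w^2=e(w)_{22}$, and $w=v$ on its part in $R^-$. Consequently
\begin{equation}\label{column}
\int_{A\cap Q\cap\{x_1\in X\}}|w^2|^2\,dx\le C\int_{R^-}|v|^2\,dx+C\int_Q|e(w)|^2\,dx\le C.
\end{equation}

\emph{Step 4: The deformation.}
Define $\zeta$ and $\eta$, both vanishing on $(-\infty,-r]$, by
$$
\zeta'=\frac{\chi_{Y^-}}{|Y^-|}-\frac{\chi_{Y^+}}{|Y^+|},\qquad\eta''=q\chi_X,
$$
where $q$ is the quadratic polynomial with $\int_Xq=\int_Xsq=0$ and $\int_Xs^2q=2$. Since $|X|\ge r$, the Gram matrix of $1,s,s^2$ in $L^2(X)$ is uniformly positive definite, so $|q|\le C$ on $(-r,r)$. Thus $\zeta$ and $\eta$ vanish outside $(-r,r)$, the functions $\zeta$, $\eta$, $\eta'$ are uniformly Lipschitz, and $\int\eta=1$. Set
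$$
f(x):=\eta(x_1)\zeta(x_2),\qquad\Phi(x):=x+tf(x)e_2.
$$
For large $k$, $\Phi$ is bi-Lipschitz and equals the identity outside $Q$. The rows in $Y^-$ lie in $A$ and those in $Y^+$ miss it, up to null sets. So $|\Phi(A)|=|A|+t\int_A\p_2f=|A|+t=\fm$.

Define $z\in H^1_\loc(\Phi(A))$ by $z\circ\Phi:=w-t\,(\p_1f)\,w^2e_1$, and set $z:=0$ in $\Omega\setminus\Phi(A)$ and $z:=w$ in $S$. Since $\nabla\Phi^T=I+t\nabla f\otimes e_2$, the chain rule gives, in $A$,
$$
\nabla\Phi^T(\nabla z\circ\Phi)\nabla\Phi=\nabla(z\circ\Phi)+t\nabla f\otimes\nabla w^2=\nabla w+tT,\qquad T:=\p_2f\,e_2\otimes\nabla w^2-w^2e_1\otimes\nabla\p_1f.
$$
Here $\p_2f=\eta\zeta'$ and $\nabla\p_1f=(\eta''\zeta,\eta'\zeta')$. Hence $T=0$ outside $Q$, and in $A\cap Q$
$$
|T|\le C\chi_X(x_1)|w^2|+C\chi_{Y^-}(x_2)\big(|v|+|\nabla v|\big).
$$
By \eqref{column}, $\|T\|_{L^2(A)}\le C$. Taking symmetric parts, we obtain $\|e(z)\circ\Phi-e(w)\|_{L^2(A)}\le C|t|$. By (G2), $(\Phi(A),z)\in\cC^*$, and by (H6) the elastic energy increases by at most $C|t|$.

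Nothing changes on $\Sigma$. The new free boundary is $\Phi(\Omega\cap\p^*A)$, and the new cracks lie in $\Phi(A^{(1)}\cap\p A)\simeq\Phi(A^{(1)}\cap J_w)$, up to null sets. Since $\Phi-\mathrm{id}$ has Lipschitz norm at most $C|t|$, the area formula and (H6) show that the surface energy also increases by at most $C|t|$. Therefore $g(\fm)\le\cE(A_k,w_k)+C|t_k|$, which contradicts \eqref{contra} for large $k$.
\end{proof}

\appendix
\section{}\label{app}

Here we state the results quoted above. For a bounded open set $U\subset\R^2$, the space $GSBD^2(U)$ consists of the functions $w\in GSBD(U)$ with $e(w)\in L^2$ and $\cH^1(J_w)<\infty$. For $u$ in the definition of $\tC$ the last condition is automatic.

\begin{theorem}[{\cite[Theorem 1.1]{ChC}}]\label{thm:ChC}
Let $w_k\in GSBD^2(U)$ with $\|e(w_k)\|_{L^2}+\cH^1(J_{w_k})$ bounded. Along a subsequence, the set $E:=\{|w_k|\to\infty\}$ has finite perimeter, and there is $w\in GSBD^2(U)$, with $w=0$ on $E$, such that $w_k\to w$ a.e.\ in $U\setminus E$ and $e(w_k)\rightharpoonup e(w)$ in $L^2(U\setminus E)$.
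\end{theorem}

\begin{theorem}[{\cite[Theorems 1.2 and 4.1]{CCS}}]\label{thm:CCS}
Let $U$ be a bounded Lipschitz open set. There is $C=C(U)$ such that for every $w\in GSBD^2(U)$ there are a set $\omega\subset U$ and $v\in H^1(U;\R^2)$ with
$$
v=w\ \text{ in }U\setminus\omega,\qquad P(\omega)\le C\cH^1(J_w),\qquad\|e(v)\|_{L^2(U)}\le C\|e(w)\|_{L^2(U)}.
$$
\end{theorem}

Theorem \ref{thm:CCS} extends a planar result of Conti, Focardi and Iurlano \cite{CFI2}. We also use the following standard facts \cite{AFP,DM}.

\begin{itemize}
\item[(G1)] Let $w\in GSBD^2(U)$. The set $J_w$ is rectifiable, and $w$ has one-sided traces a.e.\ on Lipschitz curves. On a.e.\ line parallel to $\xi$, the function $w\cdot\xi$ is in $SBV_\loc$, jumps only on $J_w$, and has derivative $e(w)\xi\cdot\xi$ in the direction $\xi$. On a.e.\ such line, a set of finite perimeter is a finite union of intervals with endpoints on its reduced boundary. For $|\xi|=1$, the number of intersections of these lines with a rectifiable set $\Gamma$ integrates to $\int_\Gamma|\nu\cdot\xi|$.

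\item[(G2)] If $\Gamma\subset U$ is relatively closed, $\cH^1(\Gamma)<\infty$, and $w\in H^1_\loc(U\setminus\Gamma)$ with $e(w)\in L^2$, then $w\in GSBD^2(U)$ and $\cH^1(J_w\setminus\Gamma)=0$. Indeed, a.e.\ line meets $\Gamma$ in finitely many points, between which $w\cdot\xi$ is $H^1$, so the slicing definition of $GSBD$ holds with the measure $|e(w)|\cL^2+\cH^1\res\Gamma$. In the same way, $GSBD^2$ is stable under gluing along the reduced boundary of a set of finite perimeter.

\item[(G3)] Let $\sigma$ be a finite positive measure. If $\limsup_{r\to0}\sigma(B_r(x))/(2r)\ge t$ on a Borel set $\Gamma$, then $\sigma\ge t\,\cH^1\res\Gamma$ \cite[Theorem 2.56]{AFP}. Hence $\sigma(B_r(x))=o(r)$ at $\cH^1$-a.e.\ point of any $\sigma$-null set, and at $\cH^1$-a.e.\ point of the plane if $\sigma\ll\cL^2$. A rectifiable set has density $1$ at $\cH^1$-almost all of its points.
\end{itemize}

\end{document}
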